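\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\osum}{{\oplus}}
\let\eps\varepsilon
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Solvability and well-posedness of the multi-marginal Schr\"odinger system for general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the measurable kernels for which the multi-marginal Schr\"odinger system is solvable for all marginals, and the bounded kernels for which it is smoothly well-posed in $L^\infty$. No continuity, lower bound or finite entropy is assumed. For two marginals we also characterize solvability for each given pair of marginals. For three or more marginals we prove uniqueness under a tail condition of sharp order, and we show that a Gaussian kernel with Cauchy marginals has a continuum of solutions.
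\end{abstract}

\medskip
\textbf{MS Classification:} 45G15, 49K40, 49Q22.

\section{Introduction}

The entropic regularization of an optimal transport problem with $N$ marginals and cost $c$ leads to a scaling problem: multiply the kernel $K=e^{-c/\eps}$ by a product of functions of one variable so as to obtain prescribed marginals. The resulting equations form the Schr\"odinger system. Carlier and Laborde \cite{CL} proved that, if $K$ and the marginal densities are bounded above and away from zero, this system has a unique normalized bounded solution, which depends smoothly on the marginals. These assumptions exclude the Coulomb cost, as well as quadratic costs on unbounded domains. The purpose of this paper is to find out which assumptions are really needed.

\smallskip

On finite sets the answer is classical: a solution exists exactly when some coupling of the marginals has the same support as $K$, and the scaled kernel is then unique \cite{Menon,FL}. On general spaces, the two-marginal theory goes back to Fortet \cite{Fortet} and Beurling \cite{Beurling}. L\'eonard \cite{Leonard} extended Fortet's method to positive kernels under additional integrability or continuity conditions. The entropy method \cite{Csiszar,BL,BLN,RT} allows for measurable kernels, and in \cite{BL,BLN} for several marginals, but it needs a coupling of finite entropy. Ghosal, Nutz and Bernton \cite{GNB} removed this requirement for $N=2$ and \emph{continuous, positive}, integrable kernels, on Polish spaces where measures can be differentiated. Nutz and Wiesel \cite{NW} studied the stability of the potentials for $N=2$. For general $N$, Di Marino and Gerolin \cite{DG} treated bounded costs with arbitrary marginals, and Carlier, Chizat and Laborde \cite{CCL} obtained Wasserstein stability for smooth costs on compact sets. We know of no general existence theorem that dispenses with both continuity and finite entropy, even for $N=2$.

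\smallskip

Our results are as follows. Say that $K\ge0$ \emph{charges rectangles} if it does not vanish almost everywhere on any product of sets of positive measure.
\begin{itemize}
\item The system is solvable for all marginals \emph{if and only if} $K$ charges rectangles and has an integrable rescaling (Theorem \ref{thm-exist}). In particular it is solvable for every $N$, all marginals and every real measurable cost which is bounded from below.
\item For bounded $K\ge 0$, the conclusion of the main theorem of \cite{CL} holds \emph{if and only if} $K$ charges rectangles and its own marginals are bounded away from zero (Theorem \ref{thm-smooth}).
\item For $N=2$, the finite criterion recalled above holds for every integrable kernel on arbitrary probability spaces (Theorem \ref{thm-two}). For $N\ge3$ it is false (Proposition \ref{prop-noexist}).
\item For $N\ge3$, uniqueness holds for costs that are bounded from below and have tail $o(1/t)$ under the product of the marginals (Theorem \ref{thm-unique}). It can fail with a tail $O(1/t)$, and it fails for $K=e^{-(x_1+\dots+x_N)^2/2}$ with Cauchy marginals (Theorem \ref{thm-nonunique}).
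\end{itemize}
We do not obtain a necessary and sufficient condition for uniqueness when $N\ge3$. Nor do we describe, for $N\ge 3$, the admissible marginals of a kernel which does not charge rectangles.

\smallskip

As in \cite{GNB}, existence is deduced from a stability property. Here this property comes from an estimate on the quantiles of the potentials, which needs no topology. The failure of uniqueness rests on a phenomenon found by Simons \cite{Simons}: the expectation of a sum of three non-integrable variables is not determined by their laws. We use it through the couplings of Puccetti, Rigo, Wang and Wang \cite{PRWW}.

\smallskip

Section \ref{sec-prel} fixes the setting and Section \ref{sec-comp} contains the compactness estimates. Existence is proved in Section \ref{sec-exist}, uniqueness and stability in Section \ref{sec-unique}, and well-posedness in $L^\infty$ in Section \ref{sec-smooth}. The counterexamples are in Section \ref{sec-counter}.

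\section{Preliminaries}\label{sec-prel}

\subsection{Data and assumptions}

Let $N\ge2$, let $(X_i,\FF_i,m_i)$, $1\le i\le N$, be probability spaces and let $(X,\FF,m)$ be their product. The product of the factors $j\ne i$ is denoted by $(X_{-i},m_{-i})$. For functions $\varphi_i$ on $X_i$, a nonnegative or integrable function $g$ on $X$, and $D\in\FF$, we write
\[
\osum\varphi(x):=\sum_{i}\varphi_i(x_i),\qquad P_ig:=\int_{X_{-i}}g\dd m_{-i},\qquad g[D]:=\int_Dg\dd m .
\]
A \emph{kernel} is a measurable function $K:X\to[0,\infty)$. Let $\MM$ be the set of $\mu=(\mu_1,\dots,\mu_N)$ such that the $\mu_i\in L^1(m_i)$ are a.e.\ positive and have the same integral. Let $\Pi(\mu)$ be the set of $g\ge0$ with $P_ig=\mu_i$ for all $i$. A \emph{solution for $(K,\mu)$} is a family of measurable functions $\varphi_i:X_i\to\R$ which satisfies the Schr\"odinger system
\begin{equation}\label{sys}
T_i(\varphi):=P_i\big(Ke^{\osum\varphi}\big)=\mu_i\quad m_i\text{-a.e.},\qquad i=1,\dots,N.
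\end{equation}
We then call $\gamma=Ke^{\osum\varphi}\in\Pi(\mu)$ a \emph{Schr\"odinger coupling}. Adding constants with zero sum to the $\varphi_i$ leaves $\gamma$ unchanged. Two conditions on $K$ will be used:
\begin{align}
&Ke^{\osum u}\in L^1(m)\ \text{ for some measurable } u_i:X_i\to\R,\tag{I}\label{I}\\
&K[A_1\times\dots\times A_N]>0\ \text{ whenever } m_i(A_i)>0\text{ for all }i.\tag{R}\label{Rc}
\end{align}
Condition \eqref{I} is necessary for \eqref{sys} to have a solution. Condition \eqref{Rc} holds if $K>0$ a.e.

Two changes of unknowns simplify the problem. First, let $\bar m_i$ be the probability measure proportional to $\mu_im_i$, and $\bar m:=\bigotimes_i\bar m_i$. Up to additive constants, $\varphi_i\mapsto\varphi_i-\log\mu_i$ turns \eqref{sys} into the system with reference measures $\bar m_i$, the same kernel, and marginals $\one=(1,\dots,1)$. Second, replacing $K$ by $Ke^{\osum u}$ replaces $\varphi$ by $\varphi-u$. Both operations preserve \eqref{I}, \eqref{Rc} and the set $\{K>0\}$. Under \eqref{I} we may therefore pass to the \emph{reduced form}, where $\mu=\one$ and $K\in L^1(m)$.

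\begin{lem}\label{lem-const}
Assume \eqref{Rc}. If $h_i:X_i\to\R$ are measurable and $\osum h=0$ a.e.\ on $\{K>0\}$, then the $h_i$ are constants with zero sum.
\end{lem}

\begin{proof}
If $c_i<\esssup h_i$ for all $i$, applying \eqref{Rc} to $\prod_i\{h_i>c_i\}$ gives $\sum_ic_i<0$. Hence $\sum_i\esssup h_i\le0$. In the same way $\sum_i\essinf h_i\ge0$.
\end{proof}

The only earlier existence result that we use is the following part of \cite[Theorem 4.3]{CL}: \emph{if a kernel lies between two positive constants, the system with marginals $\one$ has a bounded solution.}

\subsection{Variational interpretation}

For nonnegative $g,k\in L^1(m)$ set
\[
H(g|k):=\int_X\Big(g\log\frac gk-g+k\Big)\dd m\in[0,\infty].
\]
With the usual conventions at $0$, the integrand is a nonnegative lower semicontinuous function of $(g,k)$. If $K\in L^1(m)$ and $\varphi$ is a \emph{bounded} solution for $(K,\mu)$, with coupling $\gamma$, then $\int g\,\osum\varphi\dd m$ is the same for all $g\in\Pi(\mu)$. Therefore
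\begin{equation}\label{pyth}
H(g|K)=H(g|\gamma)+H(\gamma|K)\qquad\text{for all }g\in\Pi(\mu),
\end{equation}
and $\gamma$ minimizes the entropy. For general kernels, $H(\cdot|K)$ may be infinite on all of $\Pi(\mu)$, and the potentials need not be integrable. Our existence and uniqueness proofs will thus work directly with \eqref{sys}.

\section{Compactness}\label{sec-comp}

Throughout this section, $K_n$ and $K$ are kernels with $K_n\to K$ in $L^1(m)$. Moreover $\mu^n\in\MM$, $\varphi^n$ is a solution for $(K_n,\mu^n)$, and $\gamma_n$ is its coupling. A sequence $(f_n)$ of functions on $X_i$ is called \emph{tight} if $\sup_nm_i(|f_n|>t)\to0$ as $t\to\infty$. We assume that
\begin{equation}\label{standing}
(\mu_i^n)_n\text{ is uniformly integrable and }(\log\mu_i^n)_n\text{ is tight, for each }i.
\end{equation}
This holds if $\mu^n$ converges in $L^1$ to an element of $\MM$, or if the $\mu_i^n$ are uniformly bounded above and away from zero. It implies that the masses $\gamma_n[X]$ are bounded, and that for each $\delta\in(0,1]$ there is $c(\delta)>0$ with
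\begin{equation}\label{lowmass}
m_i(A)\ge\delta\ \Longrightarrow\ \int_A\mu_i^n\dd m_i\ge c(\delta)\quad\text{for all }i,n.
\end{equation}

We will repeatedly use the following fact. If each sequence $(f_i^n)_n$ is bounded in $L^\infty(m_i)$ and converges weakly in $L^2(m_i)$ to $f_i$, then
\begin{equation}\label{tensor}
\int_XG\prod_if_i^n\dd m\to\int_XG\prod_if_i\dd m\qquad\text{for all }G\in L^1(m).
\end{equation}
This is clear when $G$ is the indicator of a rectangle, and follows in general by density.

For $0<p<1$ let $q_i^n(p):=\inf\{t:m_i(\varphi_i^n\le t)\ge p\}$, so that
\[
m_i\big(\varphi_i^n<q_i^n(p)\big)\le p\le m_i\big(\varphi_i^n\le q_i^n(p)\big).
\]
We normalize $\varphi^n$ by $q_i^n(1/2)=0$ for $i<N$.

\begin{lem}\label{lem-spread}
Assume that $K[X]>0$ and that
\begin{equation}\label{spread}
\sup_n\big(q_i^n(1-\delta)-q_i^n(\delta)\big)<\infty\qquad\text{for all $i$ and }\delta\in(0,1/2).
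\end{equation}
Then each sequence $(\varphi_i^n)_n$ is tight.
\end{lem}

\begin{proof}
By \eqref{spread}, the sequences $\varphi_i^n-q_i^n(1/2)$ are tight. It remains to bound $s_n:=q_N^n(1/2)$. For large $n$, the masses of $K_n$ and $\gamma_n$ are bounded above and away from zero. Since $(K_n)$ and $(\mu_i^n)$ are uniformly integrable, there is $t$ such that, for large $n$, the rectangle $\prod_i\{|\varphi_i^n-q_i^n(1/2)|\le t\}$ carries at least half of each of these masses. On this rectangle $e^{s_n-Nt}K_n\le\gamma_n\le e^{s_n+Nt}K_n$. Integrating, we see that $(s_n)$ is bounded.
\end{proof}

The next proposition is the basic estimate of the paper.

\begin{prop}\label{prop-tight}
If $K$ satisfies \eqref{Rc}, then each sequence $(\varphi_i^n)_n$ is tight.
\end{prop}

\begin{proof}
For every $\eta\in(0,1)$ we have
\begin{equation}\label{kappa}
\liminf_{n\to\infty}\ \inf\big\{K_n[A_1\times\dots\times A_N]:\ m_i(A_i)\ge\eta\text{ for all }i\big\}>0.
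\end{equation}
Otherwise, taking weak limits of indicator functions and using \eqref{tensor}, we would find $f_i\ge0$ with $\int f_i\dd m_i\ge\eta$ and $\int K\prod_if_i\dd m=0$, against \eqref{Rc}.

Fix $\delta\in(0,1/2)$. By uniform integrability, choose $\eta\in(0,\delta]$ such that $m_j(A)\le\eta$ implies $\int_A\mu_j^n\dd m_j\le c(\delta)/(2N)$ for all $j,n$. The sides of the rectangle $\prod_j\{\varphi_j^n\ge q_j^n(1-\eta)\}$ have measure at least $\eta$, and its $\gamma_n$-mass is bounded. So \eqref{kappa} gives a constant $C$, independent of $n$, with
\begin{equation}\label{upper}
\sum_jq_j^n(1-\eta)\le C.
\end{equation}
Now fix $i$ and consider the rectangle
\[
D_n:=\{\varphi_i^n\le q_i^n(\delta)\}\times\prod_{j\ne i}\{\varphi_j^n\le q_j^n(1-\eta)\}.
\]
Since $\gamma_n$ has marginals $\mu^n$, \eqref{lowmass} and the choice of $\eta$ give $\gamma_n[D_n]\ge c(\delta)/2$. As $K_n[D_n]$ is bounded, it follows that
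\begin{equation}\label{lower}
q_i^n(\delta)+\sum_{j\ne i}q_j^n(1-\eta)\ge-C'.
\end{equation}
Subtracting \eqref{lower} from \eqref{upper} yields $q_i^n(1-\eta)-q_i^n(\delta)\le C+C'$. Since $\eta\le\delta$, this proves \eqref{spread}, and Lemma \ref{lem-spread} applies.
\end{proof}

The equations now turn tightness into strong compactness. Condition \eqref{Rc} is not needed for this step.

\begin{prop}\label{prop-comp}
Assume that $\mu^n\to\mu\in\MM$ in $L^1$ and that each $(\varphi_i^n)_n$ is tight. Then, along a subsequence, $\varphi^n$ converges in measure to a solution $\varphi$ for $(K,\mu)$, and $\gamma_n\to Ke^{\osum\varphi}$ in $L^1(m)$.
\end{prop}

\begin{proof}
For integers $t\ge1$ put
\[
a_j^{n,t}:=e^{\varphi_j^n}1_{\{\varphi_j^n\le t\}},\qquad \eps(t):=\sup_n\sum_j\int_{\{\varphi_j^n>t\}}\mu_j^n\dd m_j .
\]
By tightness and \eqref{standing}, $\eps(t)\to0$ as $t\to\infty$. The function $K_n\prod_ja_j^{n,t}$ is bounded by $e^{Nt}K_n$ and lies within $\eps(t)$ of $\gamma_n$ in $L^1(m)$. Hence $(\gamma_n)$ is uniformly integrable.

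Extract a subsequence along which $a_j^{n,t}$ converges weakly in $L^2(m_j)$ for all $j$ and $t$. Define
\[
G_i^n:=P_i\Big(K_n\prod_{j\ne i}e^{\varphi_j^n}\Big)=\mu_i^ne^{-\varphi_i^n},\qquad G_i^{n,t}:=P_i\Big(K_n\prod_{j\ne i}a_j^{n,t}\Big)\le G_i^n.
\]
For fixed $t$, the sequence $(G_i^{n,t})_n$ converges in $L^1(m_i)$. Indeed, replacing $K_n$ by $K$ produces an error of norm at most $e^{Nt}\|K_n-K\|_{L^1}$. The resulting functions are dominated by $e^{Nt}P_iK$, and they converge a.e.\ by \eqref{tensor} applied on $X_{-i}$ to $K(x_i,\cdot)$.

On the other hand, $\int e^{\varphi_i^n}(G_i^n-G_i^{n,t})\dd m_i\le\eps(t)$. So for all $r,\rho>0$,
\[
m_i\big(G_i^n-G_i^{n,t}>\rho\big)\le m_i(\varphi_i^n<-r)+e^r\eps(t)/\rho .
\]
Choosing first $r$ and then $t$ large, we conclude that $(G_i^n)_n$ is a Cauchy sequence in measure. Its limit $G_i$ is a.e.\ positive, because $\log G_i^n=\log\mu_i^n-\varphi_i^n$ is tight. Thus $\varphi_i^n\to\varphi_i:=\log(\mu_i/G_i)$ in measure. By Vitali's theorem $\gamma_n\to Ke^{\osum\varphi}$ in $L^1(m)$, and the limit has marginals $\mu$.
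\end{proof}

\section{Existence}\label{sec-exist}

In reduced form, we use the approximations
\begin{equation}\label{approx}
K_n:=\min(K,n)+1/n,\qquad\mu^n:=\one.
\end{equation}
Then $K_n\to K$ in $L^1(m)$, and by \cite{CL} there is a bounded solution $\varphi^n$ for $(K_n,\one)$. We keep the notation and the normalization of Section \ref{sec-comp}. Our first main result reads:

\begin{thm}\label{thm-exist}
Let $N\ge2$ and let $K$ be a kernel. The system \eqref{sys} has a solution for every $\mu\in\MM$ if and only if $K$ satisfies \eqref{I} and \eqref{Rc}. For the ``only if'' part, it suffices to consider marginals which are bounded above and away from zero.
\end{thm}

\begin{proof}
Assume \eqref{I} and \eqref{Rc}, and pass to the reduced form. Propositions \ref{prop-tight} and \ref{prop-comp}, applied to \eqref{approx}, provide a solution.

Conversely, any solution gives \eqref{I}. Given sets $A_i$ of positive measure, take
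\[
\mu_i:=\Big(1-\frac1{2N}\Big)\frac{1_{A_i}}{m_i(A_i)}+\frac1{2N}.
\]
Every element of $\Pi(\mu)$ gives mass at least $1/2$ to $\prod_iA_i$. If one of them has the form $Ke^{\osum\varphi}$, then $K[\prod_iA_i]>0$.
\end{proof}

For later use we record that this construction yields Csisz\'ar's inequality \cite{Csiszar}.

\begin{lem}\label{lem-pyth}
If $K$ is bounded and satisfies \eqref{Rc}, there is a Schr\"odinger coupling $\gamma$ for $(K,\one)$ such that $H(g|\gamma)+H(\gamma|K)\le H(g|K)$ for all $g\in\Pi(\one)$.
\end{lem}

\begin{proof}
For large $n$ we have $K_n=K+1/n$. So \eqref{pyth} gives
\[
H(g|\gamma_n)+H(\gamma_n|K_n)=H(g|K_n)\le H(g|K)+1/n.
\]
Apply Fatou's lemma along a subsequence for which $\gamma_n$ converges a.e.\ to the coupling given by Proposition \ref{prop-comp}.
\end{proof}

With two marginals, each pair $(K,\mu)$ can be decided separately.

\begin{thm}\label{thm-two}
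Let $N=2$, let $K$ be a kernel and let $\mu\in\MM$. The system \eqref{sys} has a solution if and only if \eqref{I} holds and there is $g\in\Pi(\mu)$ with $\{g>0\}=\{K>0\}$ up to a null set.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, pass to the reduced form.

\emph{Step 1: reduction to the irreducible case.} Call $(A,B)\in\FF_1\times\FF_2$ \emph{closed} if $g[A\times B^c]=g[A^c\times B]=0$. In that case $m_1(A)=m_2(B)$, and $A$ determines $B$ up to a null set. The first components of closed pairs form a $\sigma$-algebra, and we claim that $m_1$ is purely atomic on it. If not, some set of measure $\alpha>0$ could be split, for each $k$, into $k$ sets $A^j$ of measure $\alpha/k$ belonging to closed pairs $(A^j,B^j)$. The set $\bigcup_jA^j\times B^j$ would have $g$-mass $\alpha$ and $m$-measure $\alpha^2/k$. For large $k$ this contradicts $g\in L^1(m)$.

The atoms thus give countable partitions $(A^j)$ of $X_1$ and $(B^j)$ of $X_2$, up to null sets, such that $g$ and $K$ vanish a.e.\ outside $\bigcup_jA^j\times B^j$. It is enough to solve the system on each block. After normalizing the restricted measures, we may assume that every closed pair satisfies $m_1(A)=m_2(B)\in\{0,1\}$.

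\emph{Step 2: tightness.} We use \eqref{approx}. By Lemma \ref{lem-spread} and Proposition \ref{prop-comp} it suffices to prove \eqref{spread}, and by symmetry we take $i=1$. Write $u_n:=\varphi_1^n$ and $v_n:=-\varphi_2^n$, so that $\gamma_n=K_ne^{u_n(x_1)-v_n(x_2)}$.

Suppose that \eqref{spread} fails. Along a subsequence, the interval with endpoints $q_1^n(\delta)$ and $q_1^n(1-\delta)$ then contains $k_n$ disjoint open intervals of length $k_n$, where $k_n\to\infty$. One of them, say $I_n$ with center $t_n$, satisfies
\[
m_1(u_n\in I_n)+m_2(v_n\in I_n)\le2/k_n .
\]
Set $A_n:=\{u_n>t_n\}$, $B_n:=\{v_n>t_n\}$ and $Z_n:=\{u_n(x_1)\in I_n\text{ or }v_n(x_2)\in I_n\}$. We have $\delta\le m_1(A_n)\le1-\delta$, and both $m(Z_n)$ and $\gamma_n[Z_n]$ are at most $2/k_n$. Outside $Z_n$,
\[
K_n\le e^{-k_n}\gamma_n\ \text{ on }A_n\times B_n^c,\qquad \gamma_n\le e^{-k_n}K_n\ \text{ on }A_n^c\times B_n.
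\]
Consequently $K[A_n\times B_n^c]\to0$ and $\gamma_n[A_n^c\times B_n]\to0$. Since $gm\ll Km$, the first limit gives $g[A_n\times B_n^c]\to0$. Since $g$ and $\gamma_n$ have the same marginals,
\[
g[A_n^c\times B_n]-g[A_n\times B_n^c]=m_2(B_n)-m_1(A_n)\le\gamma_n[A_n^c\times B_n].
\]
Hence $g[A_n^c\times B_n]\to0$ as well. Let $f_1,f_2$ be weak limits of $1_{A_n},1_{B_n}$ along a further subsequence. By \eqref{tensor},
\[
\int_Xg\,\big(f_1(1-f_2)+(1-f_1)f_2\big)\dd m=0 .
\]
As $0\le f_i\le1$, this forces $f_1(x_1)=f_2(x_2)\in\{0,1\}$ a.e.\ on $\{g>0\}$. So $f_1$ and $f_2$ are the indicators of a closed pair. But $\delta\le\int f_1\dd m_1\le1-\delta$, which contradicts Step 1.
\end{proof}

\section{Uniqueness and stability}\label{sec-unique}

We start with a truncation argument. Its conclusion for $N=2$ is well known, see \cite{GNB} and the references there. The $o(1/s)$ condition below also appears in \cite{PRWW}, where it ensures that a constant value of a sum is determined by the marginals.

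\begin{lem}\label{lem-trunc}
Let $\varphi,\varphi'$ be solutions for $(K,\mu)$, and set $f:=\varphi'-\varphi$. If $N=2$, or if
\[
\liminf_{s\to\infty}\ s\sum_i\bar m_i(|f_i|>s)=0,
\]
then their couplings $\gamma$ and $\gamma'$ coincide.
\end{lem}

\begin{proof}
We may assume $\mu=\one$. Let $\Phi:=\osum f$, so that $\gamma'=e^\Phi\gamma$, and let $\Phi_s:=\sum_i\max(-s,\min(f_i,s))$. Since $\gamma$ and $\gamma'$ have the same marginals,
\[
\int_X\Phi_s\,(e^\Phi-1)\,\gamma\dd m=0 .
\]
If $N=2$, then $\Phi_s\Phi\ge0$. So the integrand is nonnegative and vanishes a.e., and we let $s\to\infty$. In general, $\Phi_s=\Phi$ on $D_s:=\{\max_i|f_i|\le s\}$, whence
\[
\int_{D_s}\Phi\,(e^\Phi-1)\,\gamma\dd m\le Ns\,(\gamma+\gamma')[D_s^c]\le2Ns\sum_im_i(|f_i|>s).
\]
By monotone convergence, $\Phi=0$ a.e.\ on $\{\gamma>0\}$.
\end{proof}

For $\delta,t>0$ define
\[
\omega_\delta(t):=\sum_i\bar m_i\Big(\big\{x_i:\ \bar m_{-i}\big(K(x_i,\cdot)\ge e^{-t}\big)<\delta\big\}\Big).
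\]

\begin{thm}\label{thm-unique}
Let $\mu\in\MM$. Assume that $N=2$, or that $K\in L^1(\bar m)$ and
\begin{equation}\label{U}
\liminf_{t\to\infty}\ t\,\omega_\delta(t)=0\quad\text{for some }\delta>0.
\end{equation}
Then there is at most one Schr\"odinger coupling for $(K,\mu)$. If \eqref{Rc} holds, the potentials are unique up to constants with zero sum. Condition \eqref{U} is satisfied whenever
\begin{equation}\label{U2}
\liminf_{t\to\infty}\ t\,\bar m(K<e^{-t})=0 ,
\end{equation}
and in particular when $\log K\in L^1(\bar m)$.
\end{thm}

\begin{proof}
The case $N=2$ is covered by Lemma \ref{lem-trunc}. Assume \eqref{U}, with $\mu=\one$ without loss of generality, and let $\varphi$ be a solution with coupling $\gamma$. Choose $r\ge0$ with $\sum_jm_j(\varphi_j<-r)\le\delta/2$. If $m_{-i}(K(x_i,\cdot)\ge e^{-t})\ge\delta$, then \eqref{sys} gives $1\ge e^{\varphi_i(x_i)-t-Nr}\delta/2$. Hence, for all large $t$,
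\[
\sum_im_i(\varphi_i>2t)\le\omega_\delta(t).
\]
At a point where $\varphi_i<-2Nt$ and $\varphi_j\le2t$ for all $j\neq i$, we have $\gamma\le e^{-t}K$. Therefore
\[
m_i(\varphi_i<-2Nt)=\gamma[\{\varphi_i<-2Nt\}]\le\omega_\delta(t)+e^{-t}\|K\|_{L^1}.
\]
So the difference $f$ of two solutions satisfies, for all large $t$,
\[
\sum_im_i(|f_i|>4Nt)\le2(N+1)\big(\omega_\delta(t)+e^{-t}\|K\|_{L^1}\big),
\]
and Lemma \ref{lem-trunc} applies. The claim on potentials follows from Lemma \ref{lem-const}. Finally, Markov's inequality gives $\omega_{1/2}(t)\le2N\,\bar m(K<e^{-t})$.
\end{proof}

\begin{cor}\label{cor-stab}
Let $K\in L^1(m)$ satisfy \eqref{Rc}, and assume that $(K,\mu)$ has only one Schr\"odinger coupling $\gamma=Ke^{\osum\varphi}$. Let $K_n\to K$ and $\mu^n\to\mu$ in $L^1$, and let $\varphi^n$ be any solution for $(K_n,\mu^n)$. Then $K_ne^{\osum\varphi^n}\to\gamma$ in $L^1(m)$, and $\varphi^n\to\varphi$ in measure after the addition of suitable constants with zero sum.
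\end{cor}

\begin{proof}
By Propositions \ref{prop-tight} and \ref{prop-comp} and Lemma \ref{lem-const}, every subsequence has a further subsequence with these properties.
\end{proof}

\section{Invertibility and well-posedness in $L^\infty$}\label{sec-smooth}

Write $L^p$ for $\prod_iL^p(m_i)$. In the notation of \cite{CL}, let $E$ be the space of $\varphi\in L^\infty$ with $\int\varphi_i\dd m_i=0$ for $i<N$, and let $F$ be the space of $\mu\in L^\infty$ whose components have equal integrals. Set
\[
F_{++,M}:=\{\mu\in F:\ 1/M\le\mu_i\le M\text{ for all }i\},\qquad F_{++}:=\bigcup_{M\ge1}F_{++,M}.
\]
We also write $E_2$ for the analogue of $E$ in $L^2$. In this section we assume that
\begin{equation}\tag{B}\label{B}
\lim_{t\to\infty}\ \max_i\big\|P_i\big((K-t)_+\big)\big\|_{L^\infty}=0 ,
\end{equation}
which is true for every bounded kernel. Then $P_iK\in L^\infty(m_i)$. The map $T:E\to F$ defined by \eqref{sys} is obtained by composing exponentials with bounded multilinear maps. It is thus of class $C^\infty$, with
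\[
T_i'(\varphi)h=P_i\big(Ke^{\osum\varphi}\,\osum h\big).
\]
The lower bound on $K$ in \cite{CL} will be replaced by \eqref{Rc} together with
\begin{equation}\tag{L}\label{L}
P_iK\ge c\quad m_i\text{-a.e., for all $i$ and some constant }c>0.
\end{equation}
Under \eqref{B} and \eqref{L}, we fix $t_0\ge1$ such that $P_i(\min(K,t_0))\ge c/2$ for all $i$.

\begin{lem}\label{lem-apriori}
Assume \eqref{B}, \eqref{Rc} and \eqref{L}. For each $M\ge1$ there is $R_M$ such that every solution for $(K,\mu)$ with $\mu\in F_{++,M}$ is bounded and, once normalized to lie in $E$, has norm at most $R_M$.
\end{lem}

\begin{proof}
Normalize the solutions by their medians. Proposition \ref{prop-tight}, with $K_n=K$, applies to any sequence of such solutions. Hence there is $r\ge0$, depending only on $K$ and $M$, such that they all satisfy $\sum_jm_j(\varphi_j<-r)\le c/(4t_0)$. It follows that
\[
M\ge\mu_i\ge e^{\varphi_i}e^{-Nr}\Big(\frac c2-t_0\,\frac c{4t_0}\Big),
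\]
so $\varphi_i\le R$ for all $i$, with $R=R(K,M)\ge0$. In turn, $1/M\le e^{\varphi_i}e^{NR}\|P_iK\|_{L^\infty}$ bounds $\varphi_i$ from below. Passing to the normalization of $E$ adds constants which are controlled by these bounds.
\end{proof}

For the linearized system we follow the scheme of \cite{CL}: an $L^2$ estimate based on the quadratic form $\int K(\osum h)^2\dd m$, followed by a bootstrap to $L^\infty$.

\begin{prop}\label{prop-local}
Assume \eqref{B}, \eqref{Rc} and \eqref{L}. If $\varphi\in E$ and $\|\varphi\|_{L^\infty}\le R$, then $T'(\varphi):E\to F$ is an isomorphism. Moreover, for a constant $C=C(K,R)$,
\[
\|T'(\varphi)^{-1}\theta\|_{L^p}\le C\|\theta\|_{L^p},\qquad\theta\in F,\quad p\in\{2,\infty\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: coercivity.} Let $k:=\min(K,1)$, so that $P_ik\ge c/(2t_0)$. We claim that, for some $c_1>0$,
\begin{equation}\label{coerc}
\int_Xk\,(\osum h)^2\dd m\ge c_1\|h\|_{L^2}^2\qquad\text{for all }h\in E_2 .
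\end{equation}
Otherwise there are unit vectors $h^n\in E_2$, converging weakly to some $h\in E_2$, for which the left-hand side tends to $0$. By weak lower semicontinuity, $\osum h=0$ a.e.\ on $\{K>0\}$, so $h=0$ by Lemma \ref{lem-const}. For $i\ne j$, the products $h_i^n(x_i)h_j^n(x_j)$ are bounded in $L^2(m)$ and their integrals over rectangles tend to $0$. Hence $\int k\,h_i^nh_j^n\dd m\to0$. Expanding the square gives $\sum_i\int(P_ik)(h_i^n)^2\dd m_i\to0$, a contradiction.

\emph{Step 2: inversion in $L^2$.} Let $\gamma:=Ke^{\osum\varphi}$ and $\mu:=T(\varphi)$. The $\mu_i$ are bounded above and away from zero in terms of $K$ and $R$. By \eqref{coerc}, the continuous bilinear form
\[
b(h,w):=\int_X\gamma\,(\osum h)(\osum w)\dd m
\]
is coercive on $E_2$, with constant $c_1e^{-NR}$. In particular $T'(\varphi)$ is injective on $E$. Given $\theta\in F$, the Lax--Milgram theorem provides $h\in E_2$ with $\|h\|_{L^2}\le C\|\theta\|_{L^2}$ and
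\[
b(h,w)=\sum_i\int\theta_iw_i\dd m_i\qquad\text{for all }w\in E_2.
\]
Both sides vanish when $w$ consists of constants with zero sum. So the identity holds for all $w\in L^2$, which means that
\begin{equation}\label{lin}
h_i+\frac1{\mu_i}P_i\Big(\gamma\sum_{j\ne i}h_j\Big)=\frac{\theta_i}{\mu_i},\qquad i=1,\dots,N.
\end{equation}

\emph{Step 3: boundedness.} Splitting $K=\min(K,t)+(K-t)_+$, write \eqref{lin} as $h+L_0h+L_1h=\theta/\mu$. The operator $L_0$ has a bounded kernel, so it is bounded from $L^2$ to $L^\infty$. Let $\eps_t$ be the maximum in \eqref{B}. For $j\ne i$ we have
\[
\big\|P_i\big((K-t)_+|h_j|\big)\big\|_{L^p(m_i)}\le\eps_t\|h_j\|_{L^p(m_j)},\qquad p\in\{2,\infty\},
\]
where the case $p=2$ follows from the Cauchy--Schwarz inequality. We can thus choose $t=t(K,R)$ so that $L_1$ has norm at most $1/2$ on both $L^2$ and $L^\infty$. Then $h=\sum_{n\ge0}(-L_1)^n(\theta/\mu-L_0h)$, and the series converges in both spaces. Hence $h\in E$, $T'(\varphi)h=\theta$, and
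\[
\|h\|_{L^\infty}\le C\big(\|\theta\|_{L^\infty}+\|h\|_{L^2}\big)\le C'\|\theta\|_{L^\infty}.\qedhere
\]
\end{proof}

We obtain the exact range of validity of \cite[Theorems 4.3 and 5.2]{CL} among the kernels satisfying \eqref{B}.

\begin{thm}\label{thm-smooth}
Let $K\ge0$ be bounded or, more generally, satisfy \eqref{B}. The following are equivalent:
\begin{enumerate}
\item[(i)] the system \eqref{sys} has a bounded solution for every $\mu\in F_{++}$;
\item[(ii)] $K$ satisfies \eqref{Rc} and \eqref{L};
\item[(iii)] $T$ is a $C^\infty$ diffeomorphism from $E$ onto $F_{++}$.
\end{enumerate}
When they hold, the Schr\"odinger map $S:=T^{-1}$ is Lipschitz on each $F_{++,M}$, both for the $L^2$ and for the $L^\infty$ norms.
\end{thm}

\begin{proof}
Clearly (iii) implies (i). Under (i), Theorem \ref{thm-exist} gives \eqref{Rc}, and a bounded solution for $\mu=\one$ gives \eqref{L}.

Assume (ii). By \eqref{L}, $T(E)\subset F_{++}$, and equality follows from Theorem \ref{thm-exist} and Lemma \ref{lem-apriori}. Lemmas \ref{lem-trunc} and \ref{lem-const} show that $T$ is injective on $E$. Proposition \ref{prop-local} and the inverse function theorem then give (iii). Finally, by Lemma \ref{lem-apriori} and Proposition \ref{prop-local}, $S'$ is bounded for both norms on the convex set $F_{++,M}$. Integrating along segments gives the Lipschitz estimates.
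\end{proof}

Here are two kernels covered by Theorem \ref{thm-smooth}. The first is the Coulomb kernel
\[
K=\exp\Big(-\eps^{-1}\sum_{i<j}|x_i-x_j|^{-1}\Big),
\]
with any atomless $m_i$ on $\R^d$. It is a.e.\ positive, and \eqref{L} holds because $\sup_xm_j(B(x,r))\to0$ as $r\to0$. For the same reason $\omega_{1/2}(t)=0$ for large $t$, so the solution is unique, up to constants, for every $\mu\in\MM$.

The second is $K=1_U(x_1+\dots+x_N)$ on $(\R/\mathbb Z)^N$ with Lebesgue measure, where $U$ is open and dense. Here $P_iK=|U|$, and \eqref{Rc} holds because $1_{A_1}*\dots*1_{A_N}$ is continuous. This kernel may vanish on a set of measure arbitrarily close to $1$.

Condition \eqref{B} cannot be weakened to $P_iK\in L^\infty$. Take $N=2$, $m_i(\{n\})=2^{-n}$ for $n\ge1$, and $K(n,l)=2^n1_{\{n=l\}}+2^{-n-l}$. Then $K>0$ and $1\le P_iK\le2$. However, $T_1(\varphi)(n)-T_2(\varphi)(n)\to0$ for every bounded $\varphi$, so (i) fails.

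\section{Counterexamples with three or more marginals}\label{sec-counter}

We first show that Theorem \ref{thm-two} does not extend to $N=3$. By adding one-point factors, it does not extend to any larger $N$ either.

\begin{prop}\label{prop-noexist}
For $N=3$, there are countable spaces, a bounded kernel $K$ and $g\in\Pi(\one)$ with $\{g>0\}=\{K>0\}$, such that there is no solution for $(K,\one)$.
\end{prop}

\begin{proof}
Let $m_1(\{n\})=m_2(\{n\})=2^{-n-1}$ for $n\ge0$, and $m_3(\{n\})=2^{-n}$ for $n\ge1$. For $n\ge1$ consider the points
\[
a_n=(n,0,n),\quad b_n=(0,n,n),\quad c_n=(n,n,n+1),\quad d_n=(0,0,n).
\]
Set $K(a_n)=K(b_n)=K(d_n)=1$, $K(c_n)=e^{-2^n}$, and $K=0$ elsewhere. Give mass $2^{-2n-1}$ to each of $a_n$ and $b_n$, mass $2^{-n-1}(1-2^{-n})$ to $c_n$, and mass $4^{-n}$ to $d_n$. This measure has marginals $m_1,m_2,m_3$, and we let $g$ be its density.

Suppose that a Schr\"odinger coupling $\gamma$ exists, and let $p(x):=\gamma(x)m(\{x\})$. With the convention $p(c_0)=0$, the marginal constraints give
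\[
p(a_n)=p(b_n)=2^{-n-1}-p(c_n),\qquad p(a_n)+p(b_n)+p(d_n)+p(c_{n-1})=2^{-n}.
\]
Hence $2p(c_n)=p(c_{n-1})+p(d_n)$, and so $p(c_n)\ge2^{-n}p(d_1)$. In each coordinate, the triples $(d_n,d_n,c_n)$ and $(d_{n+1},a_n,b_n)$ take the same values with the same multiplicities. The product form of $\gamma$ therefore implies
\[
p(d_n)^2\,p(c_n)=e^{-2^n}p(d_{n+1})\,p(a_n)\,p(b_n)\le e^{-2^n}p(d_{n+1}).
\]
In terms of $\ell_n:=-\log p(d_n)\in[0,\infty)$, we get
\[
2\ell_n-\ell_{n+1}\ge2^n-n\log2-\ell_1 .
\]
Multiplying by $2^{-n}$ and summing over $1\le n\le k$ gives $2\ell_1\ge k-2\log2$ for every $k$, which is absurd.
\end{proof}

Finally, uniqueness can fail for positive bounded kernels, and the $o(1/t)$ decay in \eqref{U2} cannot be replaced by $O(1/t)$. Write $\sigma(x):=x_1+\dots+x_N$.

\begin{thm}\label{thm-nonunique}
In each of the following cases, $(K,\one)$ has a continuum of distinct Schr\"odinger couplings.
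\begin{enumerate}
\item[(a)] $N\ge3$, each $m_i$ is the standard Cauchy law on $\R$, and $K=e^{-\sigma^2/2}$.
\item[(b)] $N=3$, $m_1=m_2=\sum_{n\ge0}2^{-n-1}\delta_{2^n}$, $m_3=\sum_{n\ge1}2^{-n}\delta_{-2^n}$, and $K=e^{-3|2\sigma-1|}$.
\end{enumerate}
In case (b), $m(K<e^{-t})=O(1/t)$ as $t\to\infty$.
\end{thm}

\begin{proof}
The last assertion follows from $m_i(|x_i|>t)\le2/t$. Write $K=e^{-\rho(\sigma)}$. Let $\Lambda:=\R$ in case (a) and $\Lambda:=(-6,6)$ in case (b). For $g\in\Pi(\one)$ put
\[
J(g):=\int_Xg\,\big(\log g+\rho(\sigma)\big)\dd m\in[0,\infty],\qquad s(g):=\int_X\sigma g\dd m,
\]
the latter being well defined when $J(g)<\infty$.

\emph{Step 1: two couplings with finite $J$ and different values of $s$.} In case (b) we use the explicit example of \cite[Section 2]{PRWW}. Let $g^0m$ give mass $2^{-n-1}$ to $(2^n,2^n,-2^{n+1})$ for $n\ge0$. Let $g^1m$ give mass $2^{-n-1}$ to each of $(2^n,1,-2^n)$ and $(1,2^n,-2^n)$ for $n\ge1$. Both densities belong to $\Pi(\one)$, and $\sigma=j$ on $\{g^j>0\}$. The Shannon entropies of $m_i$, $g^0m$ and $g^1m$ are $2\log2$, $2\log2$ and $3\log2$ respectively. Hence
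\begin{equation}\label{values}
s(g^0)=0,\quad s(g^1)=1,\quad J(g^0)=3+4\log2,\quad J(g^1)=3+3\log2 .
\end{equation}

In case (a) we use the main theorem of \cite{PRWW}: there are $N$ standard Cauchy variables whose sum is a.s.\ equal to $C$ if and only if $|C|\le N\log(N-1)/\pi$. For such a $C$, let $p$ be their joint law. Let $g$ be constant on each cube $Q=\prod_i[k_i,k_i+1)$, $k\in\mathbb Z^N$, with $g[Q]=p(Q)$. Then $g\in\Pi(\one)$ and $|\sigma-C|\le N$ on $\{g>0\}$. Since $g\le1/m(Q)$ on $Q$,
\[
\int_Xg\log g\dd m\le-N\sum_{k\in\mathbb Z}m_1\big([k,k+1)\big)\log m_1\big([k,k+1)\big)<\infty ,
\]
so $J(g)<\infty$. The sum of the integer parts of the $x_i$ is bounded, and has the same law, under $p$ and under $gm$. Each fractional part also has the same law under both. Therefore $s(g)=C$. As $N\ge3$, two different values of $C$ are available, and they give $g^0,g^1$ with $s(g^0)<s(g^1)$.

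\emph{Step 2: a continuous path of solutions.} For $\tau\in\Lambda$, the kernel $K_\tau:=Ke^{\tau\sigma}$ is positive and bounded. Let $\gamma_\tau$ be the coupling that Lemma \ref{lem-pyth} associates with $K_\tau$. Since $\tau\sigma$ is a sum of functions of one variable, \emph{each $\gamma_\tau$ is a Schr\"odinger coupling for $K$.}

For each $\tau\in\Lambda$ we have $\rho(\sigma)-\tau\sigma\ge\eps\rho(\sigma)-1/\eps$ for some $\eps>0$. So $H(g|K_\tau)$ is finite exactly when $J(g)$ is, and it then equals $J(g)-\tau s(g)$ plus a constant independent of $g$. By Step 1 and Lemma \ref{lem-pyth}, $J(\gamma_\tau)<\infty$ and
\begin{equation}\label{tilt}
H(g|\gamma_\tau)+J(\gamma_\tau)-\tau s(\gamma_\tau)\le J(g)-\tau s(g)\qquad\text{whenever }J(g)<\infty.
\end{equation}
Take $g=\gamma_{\tau'}$, exchange $\tau$ and $\tau'$, and add the two inequalities:
\[
H(\gamma_{\tau'}|\gamma_\tau)+H(\gamma_\tau|\gamma_{\tau'})\le(\tau-\tau')\big(s(\gamma_\tau)-s(\gamma_{\tau'})\big).
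\]
Thus $\tau\mapsto s(\gamma_\tau)$ is nondecreasing, hence locally bounded. By Pinsker's inequality, $\tau\mapsto\gamma_\tau$ is continuous from $\Lambda$ to $L^1(m)$.

\emph{Step 3: the path is not constant.} Suppose that $\gamma_\tau=\gamma$ for all $\tau\in\Lambda$. Adding the inequalities \eqref{tilt} for $(\tau,g^1)$ and for $(-\tau,g^0)$ gives
\[
\tau\big(s(g^1)-s(g^0)\big)\le J(g^0)+J(g^1)-2J(\gamma)\qquad\text{for all }\tau\in\Lambda.
\]
In case (a) this fails for large $\tau$. In case (b), $\sigma$ takes integer values, so $\rho(\sigma)\ge3$ and $J(\gamma)\ge3$. By \eqref{values} we would get $\tau\le7\log2<5$ for all $\tau\in(-6,6)$, which is false. The path is therefore continuous and nonconstant, so its image has the cardinality of the continuum.
\end{proof}

\end{document}
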